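\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Osh}{\mathcal O}
\newcommand{\Esh}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\H}{\mathrm H}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ii}{\operatorname{i}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{The image of cup-product maps on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor $32^g$, the dimension of the image of the general cup-product map attached to a pair of non-degenerate line bundles on a $g$-dimensional abelian variety. The answer is a minimum over abelian subvarieties. It holds for all indices and in all characteristics, without passing to powers, and an exponential factor cannot be avoided. When a certain filtration has no slope close to $1$, we identify the image itself. We also bound the drop in rank at special translates. For instance, on a simple abelian variety every translate gives a nonzero map once the target has dimension larger than $(11g)^g$.
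\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an abelian variety of dimension $g$ over an algebraically closed field. By a theorem of D.~Mumford, a line bundle $L$ with $\chi(L)\neq0$ has cohomology in exactly one degree, its index $\ii(L)$ \cite[\S16]{Mum}. Following N.~Grieve \cite{Gri}, we say that $(L,M)$ satisfies the \emph{pair index condition} if $L$, $M$ and $L\otimes M$ have nonzero Euler characteristic and $\ii(L\otimes M)=\ii(L)+\ii(M)$. Such a pair gives a family of cup-product maps
\begin{equation}\label{cup}
\cup_x\colon \H^{\ii(L)}(X,T_x^*L)\otimes \H^{\ii(M)}(X,M)\longrightarrow \H^{\ii(L\otimes M)}(X,T_x^*L\otimes M),
\end{equation}
where $T_x$ is translation by $x\in X$.

For ample $L$ and $M$ these are the multiplication maps behind the work of Mumford, S.~Koizumi and G.~Kempf on equations of abelian varieties, and behind G.~Pareschi's proof of Lazarsfeld's conjecture \cite{Par}. For arbitrary indices, Grieve proved that they become surjective when $L$ and $M$ are replaced by high powers. He also showed that $\cup_x$ can be zero.

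Since then the ample case has been recast in terms of the cohomological rank functions of Z.~Jiang and Pareschi \cite{JP}, which F.~Caucci applied to syzygies in all characteristics \cite{Cau}. The guiding conjecture, due to A.~Ito, V.~Lozovanu and Caucci, is that abelian subvarieties of small degree are the only obstruction to surjectivity. Over $\CC$, Ito proved it for $g\leq3$ \cite{Ito} and Jiang proved it up to a factor $2$ \cite{Jia}. N.~Alvarado and Pareschi showed that injectivity is the dual question \cite{AP}.

These results concern the two extremes, where the map is surjective or injective. In between it is often neither. Its rank has been computed on abelian surfaces of Picard number one by A.~Rojas \cite{Roj}, but we know of no general answer. Here we show that abelian subvarieties govern the rank throughout.

\subsection{Main problem}
We consider the first problem posed in \cite{Gri}.

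\begin{problem}[{\cite[Problem 1.1(a)]{Gri}}]\label{problem}
What is the image of $\cup_x$, and when is it nonzero?
\end{problem}

\subsection{Summary of results and organization of paper}
In \S\ref{index} we attach to $(L,M)$ a rational class $\delta$. It is ample even when $L$ and $M$ are not. We set
\begin{equation}\label{kappa}
\kappa(L,M):=|\chi(L\otimes M)|\cdot\min_B\chi(\delta|_B),
\end{equation}
where $B$ runs over the abelian subvarieties of $X$. The terms $B=0$ and $B=X$ are the dimensions of the target and the source of \eqref{cup}.

Theorem \ref{main} is our main result. It says that, for general $x$,
$$32^{-g}\,\kappa(L,M)\leq\rank\cup_x\leq\kappa(L,M).$$
It also describes the image exactly when no slope of $\delta$ is close to $1$. Theorem \ref{special} compares an arbitrary translate with the general one. Both theorems rest on Theorem \ref{multiplicity}, a multiplicity estimate which is linear in $g$ in every characteristic.

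Our answer to Problem \ref{problem} is approximate in general, and the constants are not optimal. We do not prove the conjecture of Ito, Lozovanu and Caucci. For surjectivity over $\CC$, Jiang's criterion is stronger than the one contained in Theorem \ref{main}. His method uses multiplier ideals and Nadel vanishing, whereas ours does not.

The results are stated in \S\ref{statements}. In \S\ref{evaluation} and \S\ref{families} we reduce them to questions about evaluation maps, and in \S\ref{proofs} we prove them. In \S\ref{examples} we compute the rank in Grieve's examples and show that an exponential factor is necessary.

\subsection{Other notation and conventions}
The ground field is algebraically closed, of any characteristic, and points are closed points. We write $\widehat X=\Pic^0(X)$. The addition map is $m$, the projections of a product are $p_1,p_2$, and multiplication by $n$ is $n_X$.

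Classes $\delta\in\mathrm N^1(X)_\QQ$ correspond to symmetric elements $\phi_\delta$ of $\operatorname{Hom}(X,\widehat X)_\QQ$, with $\phi_{f^*\delta}=\widehat f\phi_\delta f$. We put $\chi(\delta):=(\delta^g)/g!$, so that $\chi(\delta)^2=\deg\phi_\delta$. On the zero abelian variety, $\chi(\delta)=1$.

\section{Index conditions and abelian subvarieties}\label{index}

\subsection{The parallel sum}
Let $(L,M)$ satisfy the pair index condition. Then $\phi_L$, $\phi_M$ and $\phi_L+\phi_M$ are isogenies.

\medskip\noindent{\bf Definition.}
The \emph{parallel sum} of $L$ and $M$ is the class $\delta$ with
\begin{equation}\label{parallel}
\phi_\delta=(\phi_L^{-1}+\phi_M^{-1})^{-1}=\phi_L(\phi_L+\phi_M)^{-1}\phi_M=\phi_M(\phi_L+\phi_M)^{-1}\phi_L .
\end{equation}
It is ample by Proposition \ref{family}.

\subsection{Quotients and duals}\label{quotients}
Let $\delta$ be any ample rational class and $B\subseteq X$ an abelian subvariety. Let $C$ be its orthogonal complement for $\delta$. Addition is an isogeny $B\times C\to X$, which pulls $\delta$ back to $p_1^*(\delta|_B)+p_2^*(\delta|_C)$. The isogeny $C\to X/B$ has the same degree. We let $\delta_{X/B}$ be the class whose pull-back to $C$ is $\delta|_C$. Then
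\begin{equation}\label{product}
\chi(\delta)=\chi(\delta|_B)\,\chi(\delta_{X/B}).
\end{equation}
Quotients are transitive and compatible with restriction, so every subquotient of $X$ inherits an ample class.

The \emph{dual} of $\delta$ is the ample class $\widehat\delta$ on $\widehat X$ with $\phi_{\widehat\delta}=\phi_\delta^{-1}$. It has $\chi(\widehat\delta)=\chi(\delta)^{-1}$. The quotients of $\widehat X$ by abelian subvarieties are the varieties $\widehat B$, and the class induced on $\widehat B$ is the dual of $\delta|_B$. This is seen on $B\times C$, where $\phi_\delta$ is diagonal.

\subsection{Slopes}\label{slopes}
For $X\neq0$ put
$$\lambda(X,\delta):=\chi(\delta)^{1/g},\qquad \lambda^+(X,\delta):=\max_{B\neq X}\lambda(X/B,\delta_{X/B}).$$
The numbers $\chi(\delta|_B)$ are positive rationals with bounded denominator. Hence this maximum and the minimum in \eqref{kappa} exist.

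We call $\lambda=\lambda(X,\delta)$ the \emph{slope}, and say that $\delta$ is \emph{semistable} if $\lambda^+(X,\delta)=\lambda$. By \eqref{product} this means that $\chi(\delta|_B)\geq\lambda^{\dim B}$ for all $B$. In that case $\widehat\delta$ is semistable of slope $\lambda^{-1}$.

For any ample $\delta$ we fix a filtration
\begin{equation}\label{filtration}
0=B_0\subset B_1\subset\dots\subset B_s=X
\end{equation}
in which $B_i/B_{i-1}$ is a nonzero abelian subvariety of $X/B_{i-1}$ of least slope. This is the usual Harder--Narasimhan construction; we will not need uniqueness. Each $B_i/B_{i-1}$ is semistable. Write $g_i$ for its dimension and $\lambda_i$ for its slope. By \eqref{product}, $\lambda_1\leq\dots\leq\lambda_s$. We put $\nu_i:=\min\{\lambda_i,\lambda_i^{-1}\}$ and
$$c(\delta):=\prod_{i=1}^s\binom{g_i+\lfloor 11g_i\nu_i\rfloor}{g_i}.$$
Since $\binom{12n}{n}\leq(12^{12}/11^{11})^n\leq32^n$, we have $c(\delta)\leq32^g$.

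\section{Statement of results and outline of their proof}\label{statements}

\subsection{Multiplicities of divisors}
For an ample rational class $\delta$, let $\tau(X,\delta)$ be the supremum of $\mult_0D$ over the effective $\QQ$-divisors $D$ of class $\delta$. It is finite and homogeneous of degree one in $\delta$. By translation, it bounds the multiplicity of such a divisor at every point.

\begin{theorem}\label{multiplicity}
In every characteristic, $\tau(X,\delta)\leq11g\,\lambda^+(X,\delta)$.
\end{theorem}

This is a zero estimate in the tradition of P.~Philippon \cite{Phi} and M.~Nakamaye \cite{Nak}. What matters for us is that the factor is linear in $g$. The divisor $\sum_ip_i^*(0)$ on a product of elliptic curves shows that this order of growth is correct.

\subsection{Statement of main result}
Let $(L,M)$ satisfy the pair index condition, with parallel sum $\delta$. Put $q:=\ii(L\otimes M)$ and $r:=|\chi(L\otimes M)|$.

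\begin{theorem}\label{main}
The following assertions hold.
\begin{enumerate}
\item[(a)] For every $x\in X$, we have $\rank\cup_x\leq\kappa(L,M)$.
\item[(b)] For general $x\in X$, we have
$$\rank\cup_x\geq\kappa(L,M)/c(\delta)\geq32^{-g}\kappa(L,M).$$
\item[(c)] Suppose that no $\lambda_i$ lies in $[1/(11g),11g]$. Let $B=B_j$, where $j$ is the number of slopes $\lambda_i$ smaller than $1$. Then, for general $x$, the rank of $\cup_x$ equals $\kappa(L,M)=r\chi(\delta|_B)$. Moreover, restriction to $\{x\}\times X$ maps
$$\H^q\big((B+x)\times X,\ m^*L\otimes p_2^*M\big)$$
isomorphically onto the image of $\cup_x$.
\end{enumerate}
\end{theorem}

\subsection{Special translates}
Let $K$ be the finite subgroup scheme $\ker\phi_L+\ker\phi_M$ of $X$. Let $\delta'$ be the class on $X/K$ which pulls back to $\delta$.

\begin{theorem}\label{special}
Let $k$ be the rank of $\cup_x$ for general $x$. Then for every $x\in X$,
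$$\rank\cup_x\geq\big(1-11g\,\lambda^+(X/K,\delta')\big)\,k .$$
\end{theorem}

\begin{corollary}\label{simple}
Suppose that $X$ is simple. Then for every $x\in X$,
$$\rank\cup_x\geq32^{-g}\big(1-11g\,r^{-1/g}\big)\min\{|\chi(L)\chi(M)|,\ r\}.$$
In particular, if $r>(11g)^g$, then $\cup_x\neq0$ for all $x$.
\end{corollary}

To prove these results we identify $\cup_x$ with the evaluation map of a semi-homogeneous vector bundle of slope $\delta$. If that map has small rank, then many sections lie in a subsheaf of small rank, and one of them vanishes to high order. Theorem \ref{multiplicity} limits this. The same argument on $\widehat X$ treats large slopes, and the two estimates combine along \eqref{filtration}.

\section{Evaluation maps of semi-homogeneous vector bundles}\label{evaluation}

\subsection{Vector bundles with a given class}
A vector bundle is \emph{homogeneous} if it is an iterated extension of elements of $\Pic^0(X)$. By results of S.~Mukai, these are exactly the translation-invariant bundles \cite[Theorem 4.17]{Muk78}. They are also the Fourier--Mukai transforms of the sheaves of finite length on $\widehat X$ \cite[Example 3.2]{Muk81}. For example, $f_*\Osh_Y$ is homogeneous for every isogeny $f\colon Y\to X$.

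\medskip\noindent{\bf Definition.}
A nonzero vector bundle $E$ \emph{has class $\delta$} if $n_X^*E\cong N\otimes U$ for some $n\geq1$, some line bundle $N$ of class $n^2\delta$ and some homogeneous bundle $U$.

\medskip
This notion is compatible with translations, pull-back by homomorphisms, duals and exterior powers. Every class occurs. Indeed, let $f\colon Y\to X$ be an isogeny and $N$ a line bundle of class $f^*\delta$. A composition series of $\Osh_{\ker f}$ filters $f^*f_*N$ by translates of $N$. Since some $n_X$ factors through $f$, the bundle $f_*N$ has class $\delta$.

For a coherent sheaf $F$, put $h^i_\gen(F):=\min_{\alpha\in\widehat X}h^i(F\otimes\alpha)$. The next lemma is well known; compare \cite{JP}, \cite{Cau} and \cite{AP}. We include a proof which allows inseparable isogenies.

\begin{lemma}\label{generic}
Let $E$ have class $\delta$.
\begin{enumerate}
\item[(a)] The number $h^i_\gen(E\otimes F)/\rank E$ depends only on $i$, $F$ and $\delta$.
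\item[(b)] If $\delta$ is ample, then $\H^i(X,E)=0$ for $i>0$ and $h^0(E)=\chi(\delta)\rank E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be the Fourier--Mukai transform from $X$ to $\widehat X$. Let $U$ be the homogeneous bundle attached to a sheaf $T$ of finite length. Then $U\otimes\alpha$ is attached to a translate $T_\alpha$ of $T$, and
$$\mathrm R\Gamma(X,F\otimes U\otimes\alpha)=\mathrm R\Gamma(\widehat X,\Phi(F)\otimes^{\mathrm L}T_\alpha).$$
For general $\alpha$, the cohomology sheaves of $\Phi(F)$ are locally free near the support of $T_\alpha$. Hence $h^i_\gen(F\otimes U)=h^i_\gen(F)\rank U$. Taking $U=n_{X*}\Osh_X$ gives $h^i_\gen(n_X^*F)=n^{2g}h^i_\gen(F)$. With $n$ and $N$ as in the definition, it follows that
$$n^{2g}h^i_\gen(E\otimes F)=h^i_\gen(N\otimes n_X^*F)\rank E .$$
Two bundles of class $\delta$ admit a common $n$, so (a) holds.

For (b), note that $E\otimes n_{X*}\Osh_X\otimes\alpha$ has no higher cohomology for any $\alpha$. Suppose that $i>0$ is maximal such that $\H^i(E\otimes\alpha)\neq0$ for some $\alpha$. Choose a surjection $n_{X*}\Osh_X\to\beta$, with $\beta\in\widehat X$ and homogeneous kernel. By maximality, the zero space $\H^i(E\otimes n_{X*}\Osh_X\otimes\alpha\otimes\beta^{-1})$ maps onto $\H^i(E\otimes\alpha)$. This is a contradiction. Finally, $\chi(E)=n^{-2g}\chi(n_X^*E)=\chi(\delta)\rank E$.
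\end{proof}

For ample $\delta$ we may therefore define
$$\rho(X,\delta):=\frac1{\rank E}\max_{\alpha\in\widehat X}\rank\big(\H^0(E\otimes\alpha)\to(E\otimes\alpha)|_0\big)=1-\frac{h^1_\gen(E\otimes\mm_0)}{\rank E},$$
using any $E$ of class $\delta$.

Take $E=f_*N$ and $G=\ker f$. Translating $N$ is the same as twisting it by an element of $\Pic^0(Y)=f^*\Pic^0(X)$. So the number $\rho(X,\delta)\deg f$ has two further descriptions. It is the rank of the restriction map from $\H^0(Y,N)$ to any fixed coset of $G$, for $N$ general in its class. It is also, for every $N$, the rank of the subsheaf of $E$ generated by $\H^0(E)$.

\subsection{Extensions}

\begin{proposition}\label{extension}
For every abelian subvariety $B\subseteq X$,
$$\rho(X,\delta)\geq\rho(B,\delta|_B)\,\rho(X/B,\delta_{X/B}).$$
\end{proposition}

\begin{proof}
Let $C$ be as in \S\ref{quotients} and choose $n$ with $n^2\delta$ integral. Define $f\colon B\times C\to X$ by $f(b,c)=n(b+c)$. Then $f^*\delta$ is the class of a line bundle $N=N_1\boxtimes N_2$. Let $G=\ker f$, and let $G_2$ be the kernel of the isogeny $C\to X/B$ induced by $c\mapsto nc$. The projection $\pi\colon G\to G_2$ is the base change of $n_B$ by $c\mapsto-nc$. It is therefore finite and flat, and its fibres are cosets of $\ker n_B$.

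Choose $N_1$ and $N_2$ general in their classes. On each of the finitely many fibres of $\pi$, the restriction of $\H^0(N_1)$ has rank
$$k_1=\rho(B,\delta|_B)\deg n_B.$$
So a general subspace $V_1\subseteq\H^0(N_1)$ of dimension $k_1$ restricts injectively to each fibre. Thus
$$V_1\otimes N_2|_{G_2}\longrightarrow\pi_*(N|_G)$$
is a map of vector bundles on $G_2$ which is injective on fibres, and hence injective. The image of $\H^0(N_2)$ in $\H^0(N_2|_{G_2})$ has dimension $k_2=\rho(X/B,\delta_{X/B})\,|G_2|$. Consequently $\H^0(N)\to\H^0(N|_G)$ has rank at least $k_1k_2$. Now divide by $|G|=|G_2|\deg n_B$.
\end{proof}

\subsection{Rank and multiplicity}

\begin{lemma}\label{norm}
Let $\pi\colon X\to X'$ be an isogeny, let $\delta'$ be ample on $X'$, and let $E$ have class $\pi^*\delta'$. If $y\in X'$ and $E$ has a nonzero global section lying in $\mm_y^jE$, then $j\leq\tau(X',\delta')$.
\end{lemma}

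\begin{proof}
Pull the section back to $n_X^*E=N\otimes U$. Filter $U$ by subbundles with quotients in $\Pic^0(X)$, and take the smallest step containing the section. As the filtration splits locally, we obtain a nonzero section $s$ of some $N\otimes\alpha$ lying in $\mm_y^j(N\otimes\alpha)$. Here $\mm_y$ acts through $f=\pi\circ n_X$.

Locally near $y$, multiplication by $s$ on $f_*\Osh_X$ is a square matrix of size $\deg f$ with entries in $\mm_y^j$. So the norm of $s$ vanishes to order at least $j\deg f$ at $y$. Its divisor has class $f_*f^*\delta'=(\deg f)\delta'$.
\end{proof}

\begin{lemma}\label{count}
Let $E$ have ample class $\delta$. If a subspace $V\subseteq\H^0(E)$ generates a subsheaf $F$ of rank $k$, then
$$\dim V\leq k\binom{g+\lfloor\tau(X,\delta)\rfloor}{g}.$$
\end{lemma}

\begin{proof}
Let $j=\lfloor\tau(X,\delta)\rfloor$, and choose a point $x$ where $F$ is locally free. By Lemma \ref{norm}, the map $V\to F/\mm_x^{j+1}F$ is injective.
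\end{proof}

The second inequality below uses the duality principle of \cite{AP}.

\begin{proposition}\label{lower}
For every ample class $\delta$,
$$\rho(X,\delta)\geq\chi(\delta)\binom{g+\lfloor\tau(X,\delta)\rfloor}{g}^{-1}
\quad\text{and}\quad
\rho(X,\delta)\geq\binom{g+\lfloor\tau(\widehat X,\widehat\delta)\rfloor}{g}^{-1}.$$
\end{proposition}

\begin{proof}
Let $E=f_*N$ have class $\delta$. The first inequality is Lemma \ref{count} for $V=\H^0(E)$.

The transform $\Phi(E)$ is a vector bundle with fibres $\H^0(E\otimes\alpha)$. By \cite[(3.4) and Proposition 3.11]{Muk81},
$$\Phi(E)\cong\widehat f^*\Phi(N)\quad\text{and}\quad\phi_N^*\Phi(N)\cong\H^0(N)\otimes N^{-1}.$$
Since $f\phi_N^{-1}\widehat f=\phi_\delta^{-1}$, the bundle $\Phi(E)^\vee$ has class $\widehat\delta$.

The transform of $E\to E|_0$ is a map $\Phi(E)\to E|_0\otimes\Osh_{\widehat X}$ of generic rank $\rho(X,\delta)\rank E$. Its transpose gives a linear map $(E|_0)^\vee\to\H^0(\Phi(E)^\vee)$. This map is injective because $\Phi$ is faithful. Its image has dimension $\rank E$ and generates a subsheaf of rank $\rho(X,\delta)\rank E$. Lemma \ref{count} gives the second inequality.
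\end{proof}

\section{Families of cup-product maps}\label{families}

Let $(L,M)$, $\delta$, $q$ and $r$ be as in \S\ref{statements}. Following Pareschi and Grieve, consider
$$\Esh:=\mathrm R^qp_{1*}(m^*L\otimes p_2^*M).$$
We use the following facts from \cite[Propositions 5.1 and 5.2]{Gri} and their proofs. The sheaf $\Esh$ is a vector bundle of rank $r$, the other direct images vanish, and the formation of $\Esh$ commutes with base change. We have $h^0(\Esh)=|\chi(L)\chi(M)|$. Finally, $\cup_x$ is identified with the evaluation map $\H^0(\Esh)\to\Esh|_x$.

\begin{proposition}\label{family}
The bundle $\Esh$ has class $\delta$, and $\delta$ is ample. Moreover, $r\chi(\delta)=|\chi(L)\chi(M)|$, and for general $x$ the rank of $\cup_x$ is $r\rho(X,\delta)$.
\end{proposition}

\begin{proof}
Choose $n\geq1$ so that
$$u:=n(\phi_L+\phi_M)^{-1}\phi_M\quad\text{and}\quad v:=n(\phi_L+\phi_M)^{-1}\phi_L$$
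are endomorphisms. Then $u+v=n_X$ and, by \eqref{parallel}, $\phi_Lu=\phi_Mv=n\phi_\delta$.

Write $(x,y)$ for a point of $X\times X$. By base change and the substitution $y\mapsto y-vx$, we have $n_X^*\Esh=\mathrm R^qp_{1*}\mathcal N$, where
$$\mathcal N:=(y+ux)^*L\otimes(y-vx)^*M.$$
Since $\phi_Lu=\phi_Mv$, the restriction of $\mathcal N$ to each $\{x\}\times X$ is $L\otimes M$. The seesaw theorem gives $\mathcal N\cong N\boxtimes(L\otimes M)$, with $N=u^*L\otimes(-v)^*M$. So $n_X^*\Esh\cong N^{\oplus r}$. Also
$$\phi_N=\widehat u\phi_Lu+\widehat v\phi_Mv=(\widehat u+\widehat v)\,n\phi_\delta=n^2\phi_\delta .$$
Thus $\Esh$ has class $\delta$. The line bundle $N$ is non-degenerate, and it has a nonzero section because $\Esh$ does. It is therefore ample. Lemma \ref{generic}(b) gives the formula for $\chi(\delta)$.

Let $z\in X$ and $\alpha=\phi_L(uz)=\phi_M(vz)$. The substitution $y\mapsto y-vz$ and the isomorphism $m^*\alpha\cong\alpha\boxtimes\alpha$ give $T_{nz}^*\Esh\cong\Esh\otimes\alpha$. Both $z\mapsto nz$ and $z\mapsto\alpha$ are surjective. So the largest rank of $\cup_x$, which is its general rank, equals $r\rho(X,\delta)$.
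\end{proof}

\begin{proposition}\label{invariant}
Let $J_i\subseteq\Osh_X$ be the ideal of $i\times i$ minors of $\H^0(\Esh)\otimes\Osh_X\to\Esh$. The subscheme defined by $J_i$ is stable under the group scheme $K=\ker\phi_L+\ker\phi_M$.
\end{proposition}

\begin{proof}
Let $S$ be $\ker\phi_L$ or $\ker\phi_M$, and let $\sigma\colon X\times S\to X$ be the action. In the first case $\sigma^*L\cong p_1^*L$, since line bundles on the finite scheme $S$ are trivial. Hence $\sigma^*\Esh\cong p_1^*\Esh$. In the second case, translating the second factor of $X\times X$ moves the translation from $L$ to $M$, and the same conclusion follows.

The pull-backs of the evaluation map by $\sigma$ and by $p_1$ each have as image the subsheaf generated by all global sections on $X\times S$. Their cokernels are therefore isomorphic, and so have the same Fitting ideals. Thus $J_i$ is invariant under both choices of $S$, and hence under $K$.
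\end{proof}

\section{Proof of results}\label{proofs}

\subsection{Two preliminary lemmas}
The first lemma is known in characteristic zero; see for instance \cite[Lemma 4.1]{JL}. The usual proof fails in positive characteristic. The argument below is the one introduced by O.~Debarre and B.~Moonen for simple abelian varieties \cite{DM}.

It relies on two theorems of R.~Weissauer \cite{Wei}. Let $P$ be a perverse $\overline\QQ_\ell$-sheaf on an abelian variety over $\overline{\mathbb F}_p$, defined over a finite field.
\begin{itemize}
\item There is a rank one local system $\mathcal L$ such that $P\otimes\mathcal L$ has cohomology only in degree $0$.
\item If $P$ is irreducible and has Euler characteristic zero, then it is invariant under translation by a nonzero abelian subvariety.
\end{itemize}

\begin{lemma}\label{kneser}
Let $W_1,\dots,W_a\subseteq X$ be irreducible closed subvarieties. If $Z=W_1+\dots+W_a$ has finite stabilizer, then $\dim Z=\sum\dim W_i$.
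\end{lemma}

\begin{proof}
The partial sums also have finite stabilizer, so we may take $a=2$. By spreading out and specializing to a general closed point, we may work over $\overline{\mathbb F}_p$.

Suppose that $d:=\dim W_1+\dim W_2-\dim Z$ is positive, and put
$$Q:=\mathrm Rm_*(\IC_{W_1}\boxtimes\IC_{W_2}).$$
Over a dense open subset of $Z$, the cohomology sheaf of $Q$ in degree $d-\dim Z$ is the permutation local system on the components of the fibres. It contains the constant sheaf. By the decomposition theorem, $\IC_Z[-d]$ is a direct summand of $Q$.

Choose $\mathcal L$ as above for $\IC_{W_1}\oplus\IC_{W_2}\oplus\IC_Z$. Since $m^*\mathcal L\cong\mathcal L\boxtimes\mathcal L$, the K\"unneth formula shows that $Q\otimes\mathcal L$ has cohomology only in degree $0$. Its summand $\IC_Z[-d]\otimes\mathcal L$ has cohomology only in degree $d$, and so has none. On a proper variety, twisting by $\mathcal L$ does not change Euler characteristics. Thus $\IC_Z$ has Euler characteristic zero, and $Z$ is stable under a nonzero abelian subvariety. This is a contradiction.
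\end{proof}

Fix an ample class $\delta$. For $x\in X$ define
$$\|x\|:=\sup_D\,(\mult_0D-\mult_xD),$$
where $D$ runs over the effective $\QQ$-divisors of class $\delta$. This set of divisors is stable under translation. Hence
\begin{equation}\label{triangle}
\|x+y\|\leq\|x\|+\|y\|.
\end{equation}

The second lemma is a form of the differentiation argument of \cite{EKL} and \cite{Nak} which is valid in every characteristic.

\begin{lemma}\label{differentiate}
If $\|x\|>t>0$, then some effective $\QQ$-divisor $D$ of class $\delta$ has $\mult_0D>t$ and does not contain $x$.
\end{lemma}

\begin{proof}
By hypothesis there is a section $s$ of a line bundle $N$ of class $n\delta$, with orders $a$ at $0$ and $b$ at $x$, such that $a-b>nt$. Fix a globally generated ample line bundle $A$ of class $n_0\delta$. Replacing $s$ by a power, we may assume that $a-b>(n+n_0)t$.

Let $S=\operatorname{Spec}\Osh_X/\mm_0^{b+1}$ and let $\sigma\colon X\times S\to X$ be addition. Then $p_{1*}\sigma^*N=N\otimes U$, where $U$ is an iterated extension of copies of $\Osh_X$. Let $\tilde s$ be the section of this bundle given by $\sigma^*s$. Its value at $x$ is the $b$-jet of $s$, which is nonzero. It vanishes to order at least $a-b$ at $0$. Indeed, near the origin $\sigma^*s$ lies in $(\mm_0+\mm_S)^a$, and $\mm_S^{b+1}=0$.

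The bundle $U^\vee\otimes A$ is an iterated extension of copies of $A$, and $\H^1(A)=0$. So it is globally generated, and there is a map $U\to A$ which does not kill $\tilde s(x)$. The image of $\tilde s$ is a section of $N\otimes A$. Divide its divisor by $n+n_0$.
\end{proof}

\subsection{Proof of Theorem \ref{multiplicity}}
We argue by induction on $g$. Write $\tau=\tau(X,\delta)$, which is positive.

Suppose first that some $B\neq0,X$ satisfies $\tau(X/B,\delta_{X/B})/\dim(X/B)\geq\tau/g$. Then the theorem follows from the theorem for $X/B$, because $\lambda^+(X/B,\delta_{X/B})\leq\lambda^+(X,\delta)$. So we may assume that
\begin{equation}\label{extremal}
\tau(X/B,\delta_{X/B})\leq\tau\,(1-\dim B/g)\quad\text{for all }B\neq X.
\end{equation}
For $t>0$ put $Z_t:=\{x\in X:\|x\|\leq t\}$.

\smallskip
\emph{Step 1. An abelian subvariety $B\subseteq Z_t$ has $\dim B\leq gt/\tau$.}

Every effective $D$ of class $\delta$ has multiplicity at least $\mult_0D-t$ at each point of $B$. If $B=X$, this gives $t\geq\tau$, as required.

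Otherwise, write $D=\frac1n\operatorname{div}(s)$. As $B$ is smooth, $s$ lies in the $j$th power of the ideal of $B$, for some integer $j\geq n(\mult_0D-t)$. Let $C$ be the complement of $B$. After translating $s$ by a general point of $B$, we have $s|_C\neq0$. The ideal of $B$ is the pull-back of the ideal of $0\in X/B$. So Lemma \ref{norm}, for the isogeny $C\to X/B$, gives $j\leq n\,\tau(X/B,\delta_{X/B})$. Taking the supremum over $D$, we find $\tau-t\leq\tau(X/B,\delta_{X/B})$. Now use \eqref{extremal}.

\smallskip
\emph{Step 2. An irreducible closed subvariety $W$ with $0\in W\subseteq Z_t$ has $\dim W<2g\sqrt{t/\tau}$.}

Let $a=\lceil\sqrt{\tau/t}\,\rceil$. Let $Z$ be the sum of $a$ copies of $W$, and let $B$ be the reduced identity component of its stabilizer. Since $0\in Z$, inequality \eqref{triangle} gives $B\subseteq Z\subseteq Z_{at}$. By Step 1, $b:=\dim B\leq gat/\tau$.

The image of $Z$ in $X/B$ has finite stabilizer. By Lemma \ref{kneser}, the image of $W$ has dimension at most $(g-b)/a$. Therefore
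$$\dim W\leq b+\frac{g-b}{a}\leq\frac ga+\frac{g(a-1)t}{\tau}<2g\sqrt{t/\tau}.$$

\smallskip
\emph{Step 3. Conclusion.}

We use the B\'ezout argument familiar from the theory of successive minima of line bundles \cite{AI}. Put $t_i:=\tau\,(i/2g)^2$. We claim that every irreducible closed subvariety $W\ni0$ of dimension $i$ satisfies
\begin{equation}\label{bezout}
(\delta^i\cdot W)\geq t_1\cdots t_i\mult_0W .
\end{equation}
This is clear for $i=0$. For $i>0$, Step 2 shows that $W\not\subseteq Z_{t_i}$. By Lemma \ref{differentiate}, some effective $D$ of class $\delta$ has $\mult_0D>t_i$ and does not contain $W$. The effective $\QQ$-cycle $D\cdot W$ has multiplicity at least $t_i\mult_0W$ at $0$ \cite[\S12.4]{Ful}. Apply induction to its components through $0$. The other components have positive degree, so \eqref{bezout} follows.

For $W=X$, inequality \eqref{bezout} reads
$$g!\,\chi(\delta)\geq\tau^g(g!)^2(2g)^{-2g}.$$
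Since $g!\geq(g/e)^g$, we obtain $\tau\leq4eg\,\lambda(X,\delta)\leq11g\,\lambda^+(X,\delta)$. \qed

\subsection{Proof of Theorem \ref{main}}
For any abelian subvariety $B$, the map $\cup_x$ factors as
\begin{equation}\label{factor}
\H^0(X,\Esh)\longrightarrow\H^0(B+x,\Esh)\longrightarrow\Esh|_x .
\end{equation}
The bundle $(T_x^*\Esh)|_B$ has class $\delta|_B$. By Lemma \ref{generic}(b), the middle space has dimension $r\chi(\delta|_B)$. This proves (a).

For (b), let $X_i=B_i/B_{i-1}$, with induced class $\delta_i$. Both $\delta_i$ and its dual are semistable. Theorem \ref{multiplicity} gives
$$\tau(X_i,\delta_i)\leq11g_i\lambda_i\quad\text{and}\quad\tau(\widehat X_i,\widehat\delta_i)\leq11g_i\lambda_i^{-1}.$$
Use the first inequality of Proposition \ref{lower} when $\lambda_i<1$, and the second otherwise. In both cases
$$\rho(X_i,\delta_i)\geq\min\{1,\lambda_i\}^{g_i}\binom{g_i+\lfloor11g_i\nu_i\rfloor}{g_i}^{-1}.$$
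Let $j$ be the number of slopes smaller than $1$. By \eqref{product}, $\prod_i\min\{1,\lambda_i\}^{g_i}=\chi(\delta|_{B_j})$. Repeated use of Proposition \ref{extension} now yields
\begin{equation}\label{final}
r\rho(X,\delta)\geq r\chi(\delta|_{B_j})/c(\delta)\geq\kappa(L,M)/c(\delta).
\end{equation}
By Proposition \ref{family}, this is (b).

Under the hypothesis of (c), we have $c(\delta)=1$. Then (a) and \eqref{final} show that the general rank is $r\chi(\delta|_{B_j})=\kappa(L,M)$. This is the dimension of the middle space of \eqref{factor} for $B=B_j$. So the first arrow is surjective and the second is injective. Base change and the Leray spectral sequence identify the middle space with $\H^q((B+x)\times X,m^*L\otimes p_2^*M)$. \qed

\subsection{Proof of Theorem \ref{special} and Corollary \ref{simple}}
Fix $x$ and let $k_0=\rank\cup_x$. Let $I$ be the ideal of the subscheme $x+K$. It is the pull-back of the ideal of a point of $X/K$. By Proposition \ref{invariant}, the evaluation map of $\Esh$ has rank $k_0$ at every point of $x+K$, and $J_{k_0+1}\subseteq I$.

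Near such a point, row and column operations bring the evaluation map to the form
$$\begin{pmatrix}\mathbf 1_{k_0}&0\\0&A\end{pmatrix},$$
where the entries of $A$ lie in $J_{k_0+1}$. Hence $J_k\subseteq I^{k-k_0}$.

Choose sections $s_1,\dots,s_k$ of $\Esh$ which are independent at a general point. Then $s_1\wedge\dots\wedge s_k$ is a nonzero section of $I^{k-k_0}\bigwedge^k\Esh$. The bundle $\bigwedge^k\Esh$ has class $k\delta$. Lemma \ref{norm} and Theorem \ref{multiplicity} give
$$k-k_0\leq k\,\tau(X/K,\delta')\leq11gk\,\lambda^+(X/K,\delta').$$
This proves Theorem \ref{special}.

Now let $X$ be simple. Then $\kappa(L,M)=\min\{|\chi(L)\chi(M)|,r\}$. Moreover,
$$|K|\geq\max\{\chi(L)^2,\chi(M)^2\}\geq|\chi(L)\chi(M)|=r\chi(\delta).$$
As $X/K$ is simple, $\lambda^+(X/K,\delta')^g=\chi(\delta)/|K|\leq1/r$. Corollary \ref{simple} is trivial when its right side is not positive. Otherwise it follows from Theorem \ref{special} and Theorem \ref{main}(b). \qed

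\section{Examples}\label{examples}

\subsection{Cup-product maps on $E\times E$}\label{EE}
Let $E$ be an elliptic curve. Symmetric rational $2\times2$ matrices define classes on $X=E\times E$. The line bundles $L$ and $M$ of \cite[\S7.1.2]{Gri} have matrices
$$\begin{pmatrix}-a&1\\1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad a\geq3 .$$
Both have index $1$. For the pair $(L^n,M^n)$, the source of $\cup_x$ has dimension $n^4$ and the target has dimension $n^2(a-2)$. Grieve observed that surjectivity therefore forces $n\geq\sqrt{a-2}$.

The parallel sum of $L^n$ and $M^n$ is the quadratic form
$$n\Big(x_1^2+\frac{(x_1-x_2)^2}{a-2}\Big).$$
It has degree $n/(a-2)$ on $B=\{0\}\times E$, and degree $n$ on $X/B$. On an elliptic curve, Riemann--Roch gives $\rho=\min\{1,\deg\delta\}$. So Proposition \ref{extension} and Theorem \ref{main}(a) show that, for general $x$,
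$$\rank\cup_x=n^2\min\{n,\ a-2\}.$$
The general map is thus surjective exactly when $n\geq a-2$. For $1<n<a-2$ it is neither injective nor surjective, and the elliptic curve $B$ accounts for its rank.

\subsection{An exponential factor is necessary}
Let $S$ be a simple complex abelian surface with an ample line bundle $A$ such that $\chi(A)=2$. Take $L=A$ and $M=A^2$. Then $\delta=\frac23[A]$, $r=18$ and $\kappa(L,M)=16$. Let $s_1,s_2$ be a basis of $\H^0(T_x^*A)$. The tensors
$$s_1\otimes s_2t-s_2\otimes s_1t,\qquad t\in\H^0(A^2\otimes T_x^*A^{-1}),$$
form a two-dimensional subspace of the kernel. So $\rank\cup_x\leq14$ for all $x$.

The number $\kappa$ is multiplicative for exterior products. To see this, let $B\subseteq X_1\times X_2$, and let $B'$ be the reduced identity component of $B\cap X_1$. The map $B/B'\to p_2(B)$ is an isogeny. The class on $B/B'$ exceeds the pull-back of $\delta_2$ by a nef class. Hence, by \eqref{product},
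$$\chi(\delta|_B)\geq\chi(\delta_1|_{B'})\,\chi(\delta_2|_{p_2(B)}),$$
with equality when $B$ is a product.

On $X=S^{g/2}$, the exterior powers of our pair therefore satisfy
$$\rank\cup_x\leq(7/8)^{g/2}\kappa(L,M)\quad\text{for all }x.$$
So the factor $32^g$ in Theorem \ref{main} cannot be replaced by a subexponential function of $g$. Taking a further product with the case $a=3$, $n=1$ of \S\ref{EE} gives such examples with nonzero indices.

\subsection{Cup-product maps which vanish along a divisor}
In \cite[\S7.1.3]{Gri} the map $\cup_x$ vanishes along a curve in $E\times E$. That example is the case $a=3$, $n=1$ of \S\ref{EE}, where $\delta$ is a principal polarization. On a simple abelian variety this is the only way for $\cup_x$ to vanish along an irreducible divisor $D$.

Indeed, in that situation $h^0(\Esh(-D))=h^0(\Esh)=r\chi(\delta)$. Pulling back a section by $n_X$ shows that $\delta-[D]$ is an effective rational class. As $X$ is simple, it is ample or zero. If it were ample, Lemma \ref{generic} would give $h^0(\Esh(-D))=r\chi(\delta-[D])<r\chi(\delta)$. So $\delta=[D]$. Then some $n_X^*(\Esh(-D))$ is homogeneous of rank $r$, whence $r\chi(\delta)\leq r$. Thus $\delta$ is a principal polarization and $D$ is a theta divisor.

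\end{document}
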